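\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

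\title{Horizontal Chern-Gauss-Bonnet formulas\\ without symmetry assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We express the Euler characteristic of every compact, bracket-generating, totally geodesic Riemannian foliation through horizontal curvature invariants. This removes the condition on the torsion in a theorem of Baudoin, Grong and Vega-Molino. We also prove a local index theorem for horizontal Laplacians on all compact equiregular or real analytic sub-Riemannian manifolds, and show that it can fail for smooth foliations with singular points.
\end{abstract}

\section{Introduction}

Our first result is the following formula.

\begin{theorem}\label{thm:global}
Let $\M$ be a compact manifold of dimension $n+m$, carrying a Riemannian foliation with bundle-like metric and totally geodesic leaves of dimension $m$. Let $\cV$ be tangent to the leaves, and suppose that the brackets of length at most $r$ of sections of $\cH=\cV^\perp$ span $T\M$. Let $T$ and $R$ be the torsion and curvature of the Bott connection $\nabla$. On $E=\bigoplus_{j=2}^r\cH^{\otimes j}$ define $\bT:E\to\cV$ and $\bR:E\to\mathfrak{so}(\cV)$ by
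\begin{align*}
\bT(v_1\otimes\dots\otimes v_j)&=(\nabla^{j-2}_{v_1,\dots,v_{j-2}}T)(v_{j-1},v_j),\\
\bR(v_1\otimes\dots\otimes v_j)&=(\nabla^{j-2}_{v_1,\dots,v_{j-2}}R)(v_{j-1},v_j)|_\cV .
\end{align*}
Then $\bT$ is onto and
\[
\chi(\M)=\int_\M K_\cH\,\kappa\,d\mu,\qquad
\kappa=\frac{\E[\det\bR(w)]}{(2\pi)^{m/2}\det(\bT\bT^*)^{1/2}}\ \ge 0 .
\]
Here $w$ is a standard Gaussian vector in $\ker\bT$, $\mu$ is the Riemannian volume, and $K_\cH\,dx_\cH$ is the Euler form of $(\cH,\nabla)$. In particular, $\chi(\M)=0$ if $n$ or $m$ is odd, and $\pm K_\cH\ge0$ implies $\pm\chi(\M)\ge0$.
\end{theorem}

Only horizontal derivatives of $T$ and $R$, evaluated on horizontal planes, enter this formula. The closest earlier result is that of Baudoin, Grong and Vega-Molino \cite{BGV}, who assume that for some $\ve>0$
\begin{equation}\label{eq:sym}
(\nabla_vJ)_w=-\frac1{2\ve}[J_v,J_w]\qquad\text{for all }v,w,
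\end{equation}
where $\langle J_ZX,Y\rangle=\langle Z,T(X,Y)\rangle$. This says that the horizontal Laplacian on forms $\Delta_{\cH,\ve}$ of \cite{BG} is symmetric. It forces $\cH$ to have step two, with the same tangent cone at every point.

Theorem \ref{thm:global} has a short proof by Chern-Weil theory. However, the density in \cite{BGV} arises as the small-time limit of a heat supertrace, and most of our work goes into extending this local statement. No foliation is needed for it. A metric connection $D$ on a bracket-generating Euclidean subbundle $\cH\subset T\M$ of rank $n$ and corank $m$ defines an operator $\Delta_D$ on forms (Section \ref{sec:lap}). The operators $\Delta_{\cH,\ve}$, $0<\ve\le\infty$, are special cases. We write
\[
e_t=\mathbf{Str}\,\big(e^{t\Delta_D}(x,x)\big)
\]
for the supertrace of the heat kernel, which is a density on $\M$. Let $\cH^j$ be spanned by the brackets of length at most $j$. A point is \emph{regular} if every $\cH^j$ has constant rank near it. The regular points form a dense open set.

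\begin{theorem}\label{thm:local}
Let $\M$ be compact, $\cH$ bracket-generating, and $D$ any metric connection on $\cH$. Then $\int_\M e_t=\chi(\M)$ for all $t>0$, and $\int_\M|e_t|=O(t^{-\eta})$ as $t\to0$ for every $\eta>0$. Moreover, as $t\to0$:
\begin{enumerate}[\rm (a)]
\item On the regular set, $e_t$ converges locally uniformly, with all derivatives, to the density $e_0$ of \eqref{eq:e0}. So $\chi(\M)=\int_\M e_0$ if all points are regular, whatever the step. Where $\cH^2=T\M$, we have $e_0=\Eu(D)\wedge\Theta$, with $\Eu(D)$ the Euler form of $D$ and $\Theta$ the explicit $m$-form \eqref{eq:Theta}.
\item If the distribution $\cH$ is real analytic, then $e_t$ converges weakly on all of $\M$ to a finite signed measure. The metric and $D$ need only be smooth.
\item For the operator $\Delta_{\cH,\infty}$ of any smooth foliation as in Theorem \ref{thm:global}, $e_t$ converges weakly on all of $\M$ to $K_\cH\,\nu$, where $\nu$ is a finite positive measure.
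\end{enumerate}
\end{theorem}

It is natural to ask whether the limit is always a density, and whether it exists for every foliation and every $\ve$. Both answers are negative.

\begin{theorem}\label{thm:sharp}
There are foliations as in Theorem \ref{thm:global} with the following properties.
\begin{enumerate}[\rm (a)]
\item A real analytic one on $S^2\times S^2$ for which, for every $\ve$, the limit measure has total mass $4$ and is carried by a set of volume zero.
\item For any given $\ve\in(0,\infty)$, a smooth one on $T^6\times S^3\times S^1$ for which $\int f e_t$ is unbounded as $t\to0$, for some smooth function $f$.
\end{enumerate}
\end{theorem}

The heat equation approach to the Chern-Gauss-Bonnet theorem is due to McKean-Singer \cite{McKS} and Patodi \cite{Pat}. For expansions of scalar hypoelliptic heat kernels, see \cite{CHT,IT}. Instead of looking for cancellations in such an expansion, we show that $e_t$ is, up to a uniformly small error, the mean signed density of zeros of a random vector field. We use the representation of $\Delta_D$ by Lie derivatives of Elworthy, Le Jan and Li \cite{ELL}, and a parametrix in the spirit of Rothschild-Stein \cite{RS} and of Baudoin's Chen series method \cite{Bau}. In the elliptic case, the link between the supertrace and the fixed points of a stochastic flow goes back to Kusuoka \cite{Kus}. The mean zero current of a Gaussian section was identified with an Euler form by Nicolaescu and Savale \cite{NS,Nic}; see \cite{MS} for non-Gaussian sections.

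Section 2 collects the geometric and probabilistic tools. Section 3 compares $e_t$ with the random vector field and deduces the McKean-Singer formula. Theorems \ref{thm:global} and \ref{thm:local} are proved in Section 4, where we also explain why the density printed in \cite{BGV} needs a correction (Remark \ref{rem:compare}). Section 5 proves Theorem \ref{thm:sharp}. The parametrix estimate is in the appendix.

\section{Preliminaries}

For a metric connection $D$ on a bundle of rank $p$ we put $\Eu(D)=(2\pi)^{-p/2}\,\mathrm{Pf}(\langle R^Dv_j,v_i\rangle)$, where $(v_i)$ is an orthonormal frame, and $\Eu(D)=0$ if $p$ is odd. Such forms are twisted by the orientation of the bundle. The top-degree forms below are therefore densities, and no orientability is needed.

\subsection{Totally geodesic foliations}

We use the conventions of \cite[Section 2]{BGV}. Locally the foliation is given by a Riemannian submersion $\bB\times\bF\to\bB$, whose fibres we call plaques. Objects lifted from $\bB$ are called basic. The Bott connection is metric and preserves $\cH$ and $\cV$. On $\cH$ it is the pull-back of the Levi-Civita connection of $\bB$, so its Euler form is a basic multiple $K_\cH\,dx_\cH$ of the horizontal volume form. For basic horizontal fields $X,X'$ and vertical $Z$ we have $\nabla_XZ=[X,Z]$ and $T(X,X')=-\pi_\cV[X,X']$. By \cite[Lemma A.2]{BGV},
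\begin{equation}\label{eq:bott}
R(X,Z)=0,\qquad R(X,X')Z=(\nabla_ZT)(X,X').
\end{equation}

Let $A_1,\dots,A_n$ be the horizontal lifts of coordinate fields on $\bB$. Their brackets of length $j\ge2$ are vertical:
\begin{equation}\label{eq:brackets}
[A_{i_1},[\dots,[A_{i_{j-1}},A_{i_j}]\dots]]=-\nabla_{A_{i_1}}\cdots\nabla_{A_{i_{j-2}}}\big(T(A_{i_{j-1}},A_{i_j})\big).
\end{equation}
Since the leaves are totally geodesic, the flows of the $A_i$ are isometries between plaques. Hence these brackets are Killing fields on each plaque.

\subsection{Horizontal Laplacians on forms}\label{sec:lap}

Now let $\cH\subset T\M$ be any Euclidean subbundle with $\cH^r=T\M$, and let $D$ be a metric connection on it. For horizontal $X$ set $D'_XY=D_YX+[X,Y]$. This is tensorial in $X$ and extends to forms. With $(v_i)$ an orthonormal frame of $\cH$, define
\[
\delta_D=-\sum_i\iota_{v_i}D'_{v_i},\qquad \Delta_D=-d\delta_D-\delta_Dd,
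\]
as in \cite{ELL,GT}. On a foliation, take $D=\nabla+\frac1\ve J$. Then $D'$ is the connection $\nabla^\ve$ of \cite{BGV}, and $\Delta_D=\Delta_{\cH,\ve}$. The value $\ve=\infty$ means $D=\nabla$.

By the Narasimhan-Ramanan theorem \cite{NR}, $\cH$ embeds isometrically in a trivial bundle $\M\times\R^k$ in such a way that $D=P\circ d$, where $P$ is the orthogonal projection onto $\cH$. Then $P\,dP\,P=0$ and $R^D=P\,dP\wedge dP\,P$. Let $X_1,\dots,X_k$ be the projections of the standard basis vectors. We call them a \emph{generating family}, and we also allow such families on open subsets.

\begin{lemma}[see \cite{ELL}]\label{lem:squares}
For a generating family, $\Delta_D=\sum_a\cL_{X_a}^2$.
\end{lemma}

\begin{proof}
We have $\sum X_a\otimes X_a=\sum v_i\otimes v_i$, and $\sum X_a\otimes DX_a=0$ because $P\,dP\,P=0$. The operator $\cL_X-D'_X$ has order zero and is linear in $DX$. Hence $\sum\iota_{X_a}\cL_{X_a}=-\delta_D$, and Cartan's formula gives the claim.
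\end{proof}

Consequently $P_t=e^{t\Delta_D}$ is given by $P_t\alpha=\E[\varphi_t^*\alpha]$, where $\varphi_t$ is the stochastic flow driven by the $X_a$. The derivatives of $\varphi_t^{\pm1}$ have moments of all orders \cite{Kun}. So $P_t$ is bounded on every Sobolev space $H^l$, $l\in\mathbb Z$, uniformly for $t\le1$. It commutes with $d$.

\subsection{Zeros of random sections}

Let $W$ be a finite-dimensional Euclidean space and $h$ a Schwartz function on $W$. Let $\sigma$ be a smooth map from a manifold $U$ to the surjective linear maps $W\to\R^p$. Define a $p$-form on $U$ by
\[
\cZ(\sigma,h)=\int_W\delta_0(\sigma u)\,d(\sigma u)^1\wedge\dots\wedge d(\sigma u)^p\;h(u)\,du .
\]
Here $d$ acts on $U$, and $\delta_0(\sigma u)\,du$ is Lebesgue measure on $\ker\sigma$ divided by $\det(\sigma\sigma^*)^{1/2}$. If $u$ is random with density $h$ and $S=\sigma u$, we write $\cZ(S)=\E[\delta_0(S)\,dS^1\wedge\dots\wedge dS^p]$. The next lemma is a form of the Kac-Rice formula; compare \cite{NS,MS}.

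\begin{lemma}\label{lem:Z}
\begin{enumerate}[\rm (i)]
\item The form $\cZ(\sigma,h)$ is closed, commutes with pull-backs, and is a smooth function of the $1$-jet of $\sigma$. Replacing $\sigma$ by $G\sigma$, with $G:U\to GL(p)$, multiplies it by the sign of $\det G$. In particular it is defined for sections of vector bundles.
\item If $p=\dim U$, then for almost every $u$ all zeros of $\sigma u$ are nondegenerate. For bounded, compactly supported Borel functions $f$,
\[
\int_Uf\,\cZ(\sigma,h)=\int_W\sum_{x:\,\sigma(x)u=0}\mathrm{ind}_x(\sigma u)\,f(x)\;h(u)\,du .
\]
\item If $h$ is the standard Gaussian density, then $\cZ(\sigma,h)$ is the Euler form of the projected connection on $(\ker\sigma)^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $\delta_0$ by $\delta_z$ gives a Schwartz function of $z\in\R^p$ that depends smoothly on the $1$-jet of $\sigma$. So for an approximate identity $\varrho_\eta$,
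\begin{equation}\label{eq:approx}
\cZ(\sigma,h)=\lim_{\eta\to0}\int_W(\sigma u)^*\big(\varrho_\eta(z)\,dz\big)\,h(u)\,du,
\end{equation}
which is closed. On $\{\sigma u=0\}$ we have $d(G\sigma u)=G\,d(\sigma u)$, and (i) follows. For (ii), apply Sard's theorem and the area formula to the projection of $\{(x,u):\sigma(x)u=0\}$ onto $W$. For (iii), we may assume that the rows $v_i$ of $\sigma$ are orthonormal and that $\langle dv_i,v_j\rangle=0$ at the given point. There $d(\sigma u)$ is independent of $\sigma u$, and Wick's formula gives $(2\pi)^{-p/2}\mathrm{Pf}(\langle dv_i\wedge dv_j\rangle)$, or $0$ if $p$ is odd.
\end{proof}

\section{Horizontal McKean-Singer theorem}

Fix a generating family on an open set $U$, and let $N\ge r$. Let $\fn=\fn_1\oplus\dots\oplus\fn_N$ be the free nilpotent Lie algebra of step $N$ on generators $\mathsf e_1,\dots,\mathsf e_k$, with dilations $\tau\cdot u=\sum\tau^ju_j$. Let $u\mapsto X_u$ be the linear map sending each bracket of at most $N$ generators to the same bracket of the $X_a$. At each point of $U$ it maps $\fn$ onto the tangent space.

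Identify $\fn$ with its group by the exponential map. Let $Y_a$ be the left-invariant field extending $\mathsf e_a$, and $h_t$ the heat kernel of $\sum Y_a^2$. This is an even Schwartz function \cite[Chapter 1]{FS}. It is the density of $\sqrt t\cdot\Lambda$, where $\Lambda$ is the truncated logarithm of the Chen series, at time $1$, of a Brownian motion $B$ in $\R^k$ of variance $2$. In particular,
\[
\Lambda_1=B_1,\qquad \Lambda_2=\frac12\sum_{a,b}[\mathsf e_a,\mathsf e_b]\int_0^1B^a\,dB^b .
\]

\begin{proposition}\label{prop:model}
The operator $P_t$ has a smooth kernel. For every $l$, if $N$ is large enough, then
\[
e_t=\cZ\big(X_{\sqrt t\cdot\Lambda}\big)+O(t^l),\qquad t\to0,
\]
in the $C^l$ norm on compact subsets of $U$, singular points included.
\end{proposition}

\begin{proof}
Let $\Phi_u$ be the time-one flow of $X_u$. Let $\zeta$ be an even cut-off function on $\fn$, with small support and equal to $1$ near $0$. Put
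\begin{equation}\label{eq:Q}
Q_t=\int_\fn\zeta(u)h_t(u)\,\Phi_u^*\,du .
\end{equation}
The map $u\mapsto\Phi_u(x)$ is a submersion near $0$, so $Q_t$ has a smooth kernel. By Lemma \ref{lem:param} and the Sobolev embedding, the kernel of $P_t-Q_t$ is $O(t^l)$ in $C^l$ when $N$ is large. In particular, $P_t$ has a smooth kernel.

In coordinates, the supertrace of the kernel of $Q_t$ at $(x,x)$ is
\[
\int_\fn\zeta(u)h_t(u)\det\big(1-d\Phi_u(x)\big)\,\delta_0\big(\Phi_u(x)-x\big)\,du .
\]
We have $\Phi_u(x)-x=G\,X_u(x)$, where $G=\int_0^1d\Phi_{su}(x)\,ds$ is close to the identity. Thus the fixed points of $\Phi_u$ are the zeros of $X_u$, and at these points $d\Phi_u-1=G\,dX_u$. The two factors $\det G$ cancel, and the integral equals
\[
\int_\fn\zeta(u)h_t(u)\det\big(-dX_u(x)\big)\,\delta_0\big(X_u(x)\big)\,du .
\]
The substitution $u\mapsto-u$ removes the minus sign. Finally, $(1-\zeta)h_t=O(t^\infty)$ in the Schwartz space.
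\end{proof}

From now on $N$ is always taken large enough for Proposition \ref{prop:model} to apply.

\begin{theorem}[Horizontal McKean-Singer formula]\label{thm:MS}
For all $t>0$ we have $\int_\M e_t=\chi(\M)$. For every $\eta>0$, $\int_\M|e_t|=O(t^{-\eta})$ as $t\to0$.
\end{theorem}

\begin{proof}
The derivative $\frac{d}{dt}\mathbf{Str}\,P_t=-\mathbf{Str}(d\,\delta_DP_t+\delta_DP_t\,d)$ is the supertrace of a supercommutator with a smoothing operator, so it vanishes. Take a global generating family. Lemma \ref{lem:Z}(ii) and the Poincar\'e-Hopf theorem give $\int_\M\cZ(X_{\sqrt t\cdot\Lambda})=\chi(\M)$. Letting $t\to0$ proves the first claim.

For the second we use polynomial approximation, as in Yomdin's work \cite{Yom}. In a chart, let $\sigma(x)u=X_u(x)$. Cover a compact set by $O(t^{-\eta(n+m)})$ cubes of side $t^\eta$, and on each cube replace $\sigma$ by its Taylor polynomial $\tilde\sigma$ of degree $j$. This changes the $1$-jet by $O(t^{\eta j})$. Each Schwartz seminorm of $h_t$ is bounded by a power of $1/t$, so
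\[
\cZ(\sigma,h_t)-\cZ(\tilde\sigma,h_t)=O(t^{\eta j-C}),
\]
with an exponent $C$ independent of $j$. Choose $j>C/\eta$. By B\'ezout's theorem $\tilde\sigma u$ has at most $j^{n+m}$ nondegenerate zeros. By Lemma \ref{lem:Z}(ii), the integral of $|\cZ(\tilde\sigma,h_t)|$ over the cube is at most $j^{n+m}$. Summing over the cubes gives $O(t^{-\eta(n+m)})$, and $\eta$ is arbitrary.
\end{proof}

\section{Horizontal Chern-Gauss-Bonnet formulas}

\subsection{The global formula}

\begin{proof}[Proof of Theorem \ref{thm:global}]
The brackets \eqref{eq:brackets} with $j\le r$ span $\cV$ and lie in the image of $\bT$, so $\bT$ is onto. We claim that for basic sections $w$ of $E$ and vertical $Z$,
\begin{equation}\label{eq:TR}
\nabla_Z(\bT w)=\bR(w)Z .
\end{equation}
In degree two this is \eqref{eq:bott}. If it holds for $w$, and $X$ is basic, then $R(X,Z)=0$ gives
\[
\nabla_Z\nabla_X(\bT w)=\nabla_X(\bR(w)Z)-\bR(w)[X,Z]=\big(\nabla_X(\bR(w))\big)Z .
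\]
Now $\bT(X\otimes w)=\nabla_X(\bT w)-\bT(\nabla_Xw)$, the same rule holds for $\bR$, and $\nabla_Xw$ is basic. So \eqref{eq:TR} follows by induction on the degree.

Identify $\cV$ with $(\ker\bT)^\perp\subset E$. This gives $\cV$ a new metric and, by projecting $\nabla$, a compatible connection $\tilde D$. The Chern-Gauss-Bonnet theorem for $\cH\oplus\cV$ reads
\[
\chi(\M)=\int_\M K_\cH\,dx_\cH\wedge\Eu(\tilde D).
\]
Only the restriction of $\Eu(\tilde D)$ to the leaves contributes. Along a plaque, basic sections give a parallel trivialization of $E$. By Lemma \ref{lem:Z}(iii), the restriction equals $\cZ(\bT w)$, where $w$ is a standard Gaussian parallel section. By \eqref{eq:TR}, this is $\kappa$ times the volume form of the plaque. The determinant of a skew-symmetric matrix is nonnegative, and it vanishes in odd dimension.
\end{proof}

\subsection{Regular points}

On the regular set, consider the graded bundle $\bigoplus_j\cH^j/\cH^{j-1}$ and define
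\begin{equation}\label{eq:e0}
e_0=\cZ(S),\qquad S=\big(X_{\Lambda_j}\bmod\cH^{j-1}\big)_{1\le j\le r}.
\end{equation}
Let $\mathcal Q=\sum_jj\,\mathrm{rank}(\cH^j/\cH^{j-1})$ be the homogeneous dimension.

\begin{proposition}\label{prop:regular}
On compact subsets of the regular set, $e_t=e_0+O(\sqrt t)$ in every $C^l$ norm. Moreover $e_0=0$ wherever $\mathcal Q$ is odd.
\end{proposition}

\begin{proof}
Choose a local frame adapted to the flag $(\cH^j)$, with weights $w_i$. The $i$-th component of $X_{\tau\cdot u}$ is $\sum_{j\ge w_i}\tau^jX^i_{u_j}$. By Lemma \ref{lem:Z}(i), we may divide it by $\tau^{w_i}$. The resulting linear map is smooth in $(\tau,x)$ up to $\tau=0$. At $\tau=0$ it is the surjective map defining $S$. Hence $\cZ(X_{\tau\cdot\Lambda})$ extends smoothly to $\tau=0$ with value $e_0$, and Proposition \ref{prop:model} gives the first claim. Replacing $B$ by $-B$ multiplies the $i$-th component of $S$ by $(-1)^{w_i}$, so $e_0=(-1)^{\mathcal Q}e_0$.
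\end{proof}

We now compute $e_0$ in step two. Let $J_1,\dots,J_m$ be pointwise linearly independent skew-symmetric endomorphisms of $\cH$, and extend them by zero to endomorphisms $\tilde J_i$ of $\R^k$. Let $\beta$ be a standard Brownian bridge in $\R^k$. L\'evy's area formula states that, for a skew-symmetric matrix $\mathsf J$,
\begin{equation}\label{eq:levy}
\E\exp\Big(\mathrm i\pi\int_0^1\langle\mathsf J\beta,d\beta\rangle\Big)=\prod_{l\ge1}\det\Big(1+\frac{\mathsf J}l\Big)^{-1}=\det\Big(\frac{\pi\mathsf J}{\sin\pi\mathsf J}\Big)^{1/2}.
\end{equation}
The areas of $\beta$ have a joint Schwartz density, so we can define the closed form
\begin{equation}\label{eq:Thetadef}
\Theta=\Theta(J_1,\dots,J_m)=\cZ(S_\beta),\qquad S_\beta^i=\pi\int_0^1\langle\tilde J_i\beta,d\beta\rangle .
\end{equation}
Time reversal changes $S_\beta$ into $-S_\beta$, so $\Theta=0$ when $m$ is odd. Let $\psi_1,\dots,\psi_m$ be variables that anticommute with each other and with one-forms. Write $[\,\cdot\,]_\psi$ for the coefficient of $\psi_1\cdots\psi_m$.

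\begin{proposition}\label{prop:step2}
For even $m$,
\begin{equation}\label{eq:Theta}
\Theta=\frac1{(2\pi)^m}\int_{\R^m}\bigg[\prod_{l\ge1}\det\Big(1+\frac1l\sum_i(\lambda_iJ_i+\psi_iDJ_i)+\frac1{l^2}\sum_{i,j}\psi_i\psi_jJ_iR^DJ_j\Big)^{-1}\bigg]_\psi d\lambda .
\end{equation}
Suppose that $\cH^2=T\M$, and write $[X,Y]=-\sum_i\langle J_iX,Y\rangle Z_i$ modulo $\cH$, for horizontal $X,Y$ and a frame $(Z_i)$ of $T\M/\cH$. Then $e_0=\Eu(D)\wedge\Theta$, for any $m$.
\end{proposition}

\begin{proof}
Put $\mathsf J=\sum(\lambda_i\tilde J_i+\psi_i\,d\tilde J_i)$. Both sides of \eqref{eq:levy} extend to this matrix by Taylor expansion. For even $m$ we have $\mathrm i^m(-1)^{m(m-1)/2}=1$, so the coefficient $[\,\cdot\,]_\psi$ of the left side is
\[
\E\big[e^{\mathrm i\langle\lambda,S_\beta\rangle}\,dS_\beta^1\wedge\dots\wedge dS_\beta^m\big].
\]
By Fourier inversion, its integral in $\lambda$ is $(2\pi)^m\Theta$. With respect to the splitting of $\R^k$ into $\cH$ and its orthogonal complement,
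\[
\mathsf J=\begin{pmatrix}\sum(\lambda_iJ_i+\psi_iDJ_i)&\sum\psi_iJ_iP\,dP\\[2pt] \sum\psi_j\,dP\,PJ_j&0\end{pmatrix}.
\]
The upper right block times the lower left block is $-\sum\psi_i\psi_jJ_iR^DJ_j$. Taking the Schur complement in $\det(1+\mathsf J/l)$ gives \eqref{eq:Theta}.

For the second claim write $B_s=\sqrt2\beta_s+sB_1$, with $\beta$ independent of $B_1$. The section \eqref{eq:e0} is $(S_\cH,S_\cV)$, where $S_\cH=PB_1$ and $S_\cV=cS_\beta+CS_\cH$. Here $c\ne0$ is a constant, and the matrix $C$ is linear in $\int_0^1\beta_s\,ds$. Use \eqref{eq:approx} with separate approximate identities for $S_\cH$ and $S_\cV$, and pass to the limit first in the one for $S_\cH$. The terms $C\,dS_\cH$ disappear against $dS_\cH^1\wedge\dots\wedge dS_\cH^n$. The terms $CS_\cH$ and $(dC)S_\cH$ disappear in the limit, by dominated convergence. Independence then gives $e_0=\cZ(PB_1)\wedge\cZ(cS_\beta)$. By Lemma \ref{lem:Z}, this is $\Eu(D)\wedge\Theta$.
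\end{proof}

This proves Theorem \ref{thm:local}(a). The integrand in \eqref{eq:Theta} decays exponentially in $\lambda$. Thus $\Theta$ depends continuously on $(J_i,DJ_i,R^D)$ as long as the $J_i$ remain independent.

\begin{corollary}\label{cor:foliation}
Consider $\Delta_{\cH,\ve}$ on a foliation as in Theorem \ref{thm:global}, with $m$ even. Suppose that \eqref{eq:sym} holds, or that $\ve=\infty$ and $\cH^2=T\M$. With $(Z_i)$ an orthonormal frame of $\cV$, put $\mathscr J=\sum_{i,j}\psi_iZ_j^*\,(\nabla_{Z_j}J)_{Z_i}$. Then
\[
e_0=\Eu\Big(\nabla+\frac1\ve J\Big)\wedge\frac1{(2\pi)^m}\int_\cV\bigg[\det\Big(\frac{J_z+\mathscr J}{\sin(J_z+\mathscr J)}\Big)^{1/2}\bigg]_\psi dz .
\]
\end{corollary}

\begin{proof}
In both cases $\cH^2=T\M$ and $R^D$ is a horizontal two-form. Under \eqref{eq:sym} this follows from \cite[Corollary 2.5 and Lemma A.2]{BGV}. So only the restriction of $\Theta$ to the leaves matters, and the curvature term of \eqref{eq:Theta} drops out. Choose $\nabla Z_i=0$ at the given point. Then $D_{Z_j}J_i=(\nabla_{Z_j}J)_{Z_i}$ if $\ve=\infty$, and $D_{Z_j}J_i=-(\nabla_{Z_j}J)_{Z_i}$ under \eqref{eq:sym}. The sign is immaterial because $m$ is even. The factor $\pi$ in \eqref{eq:levy} is removed by rescaling $\lambda$ and $\psi$.
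\end{proof}

\begin{remark}\label{rem:compare}
In the arXiv version of \cite{BGV}, this determinant is replaced by a product of two, one involving $J_z$ and one involving $\nabla T$. The difference arises in Corollary 4.3 there, where Brownian motion is conditioned only on $B_1=0$. A return to the starting point also requires the areas $S^i_\beta$ to vanish.

The twistor fibration $\mathbb{CP}^3\to S^4$ shows that the correction is needed. With the Fubini-Study metric of volume $\pi^3/6$, it satisfies \eqref{eq:sym} with $\ve=1$, and $J_z^2=-4|z|^2$. The constant $\mathcal J$ of \cite{BGV} equals $3\zeta(3)/(16\pi^3)$, and the other factors of the density are rational. The printed formula therefore gives a rational multiple of the irrational number $\zeta(3)$, whereas $\chi=4$.
\end{remark}

\subsection{Singular points}

Let $A_1,\dots,A_n$ be a local frame of $\cH$, and write $X_a=\sum_ic_{ia}A_i$, so that $c(x):\R^k\to\R^n$ is onto. Let $\fn'$ be the free nilpotent Lie algebra of step $N$ on $n$ generators, and define $A_v$ for $v\in\fn'$ as before. By the Leibniz rule, for $u\in\fn_j$,
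\[
X_u(x)=\sum_{i\le j}A_{\phi_{ij}(x)u}(x).
\]
Here $\phi_{ij}(x):\fn_j\to\fn'_i$ is polynomial in $c$ and its derivatives along the frame, and $\bigoplus_j\phi_{jj}(x)$ is the Lie algebra morphism induced by $c(x)$. With $\phi(\tau,x)=\sum\tau^{j-i}\phi_{ij}(x)$ we get
\begin{equation}\label{eq:frame}
X_{\tau\cdot u}(x)=A_{\tau\cdot\phi(\tau,x)u}(x).
\end{equation}
The map $\phi(\tau,x):\fn\to\fn'$ is smooth in $(\tau,x)$. For $x$ in a compact set it is onto for $0\le\tau\le\tau_0$.

By Proposition \ref{prop:model} and a partition of unity, it suffices to prove parts (b) and (c) locally, with $\cZ(X_{\tau\cdot\Lambda})$ in place of $e_{\tau^2}$.

\begin{proof}[Proof of Theorem \ref{thm:local}(b)]
The argument is a real version of MacPherson's graph construction \cite{BFM}. Take the $A_i$ analytic near a closed coordinate ball $\bar U$, and let $L(\tau,x):\fn'\to\R^{n+m}$ be the map $v\mapsto A_{\tau\cdot v}(x)$. For $\tau>0$, the map $\hat L=(LL^*)^{-1/2}L$ lies in the compact manifold $\mathrm{St}=\{\ell:\ell\ell^*=1\}$.

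The random map $(\tau,x,\ell)\mapsto\ell\phi(\tau,x)\Lambda$ defines, through $\cZ$, a smooth closed form $\Omega$ on $[0,\tau_0]\times\bar U\times\mathrm{St}$. Let $\Gamma$ be the graph of $\hat L$ over $(0,\tau_0]\times\bar U$, and $\Gamma_\tau$ its slices. By \eqref{eq:frame} and Lemma \ref{lem:Z}(i),
\[
\int f\,\cZ(X_{\tau\cdot\Lambda})=\int_{\Gamma_\tau}f\,\Omega,\qquad f\in C_c^\infty(U).
\]

The set $\Gamma$ is bounded and semianalytic: it is given by $\ell\ell^*=1$ and $L=L\ell^*\ell$, with $L\ell^*$ symmetric and positive definite. In a bounded subanalytic family of sets of dimension at most $p$, the $p$-dimensional volumes are uniformly bounded \cite{LP,Val}. So the slices $\Gamma_\tau$ have bounded volume, and our measures have bounded total variation. Also $\Gamma$ has finite $(n+m+1)$-dimensional volume. For $\tau'<\tau$, Stokes' theorem gives
\[
\Big|\int_{\Gamma_\tau}f\Omega-\int_{\Gamma_{\tau'}}f\Omega\Big|\le C\,\|df\|_\infty\,\mathrm{vol}\Big(\bigcup_{0<s\le\tau}\Gamma_s\Big),
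\]
which tends to $0$ with $\tau$. Weak convergence follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}(c)]
Work on $\bB\times\bF$, with points $(b,y)$. Since $D$ is pulled back from $\bB$, we can take a basic generating family. Let the $A_i$ be the lifts of coordinate fields. Then $\phi$ depends only on $(\tau,b)$. Write $\phi=(\phi',\phi'')$ according to $\fn'=\R^n\oplus\fn''$, where $\fn''$ is the part of degree at least two.

The horizontal components $\tau\phi'u$ of $X_{\tau\cdot u}$ do not depend on $y$, so the Jacobian is block triangular. The vertical part $A_{\tau\cdot\phi''u}$ is a Killing field on each plaque. Its derivative at a zero is skew-symmetric, so its nondegenerate zeros have index $+1$. Lemma \ref{lem:Z}(ii), applied on each plaque, gives for continuous $f$ with compact support
\begin{equation}\label{eq:plaque}
\int f\,\cZ(X_{\tau\cdot\Lambda})=\int_\bB\int_{\fn''}N_f(\tau,b,v)\,\rho_{\tau,b}(v)\,dv\,db .
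\end{equation}
Here $N_f(\tau,b,v)$ is the sum of $f(b,y)$ over the nondegenerate zeros $y$ of $A_{\tau\cdot v}(b,\cdot)$, and
\[
\rho_{\tau,b}(v)=\E\big[\delta_0(\phi'\Lambda)\,\delta_0(\phi''\Lambda-v)\det\partial_b(\phi'\Lambda)\big].
\]

Since $\phi$ is onto, $\rho_{\tau,b}$ is a Schwartz function depending continuously on $(\tau,b)$ up to $\tau=0$. At $\tau=0$, $\phi\Lambda$ is the logarithm of the Chen series of the path $cB$, and $\phi'\Lambda=cB_1$. Given $cB_1=0$, the matrix $(\partial_bc)B_1$ depends only on the component of $B_1$ in $\ker c$, which is independent of the path $cB$. By Lemma \ref{lem:Z}(iii),
\[
\rho_{0,b}(v)\,db=p_b(v)\,K_\cH\,dx_\cH,
\]
where $p_b$ is the probability density of $\phi''\Lambda$ given $cB_1=0$.

Next, $N_f$ is uniformly bounded. Indeed, a Killing field is a Jacobi field along each geodesic. If it vanishes at two nearby points, it therefore vanishes on the segment joining them. So nondegenerate zeros in the support of $f$ are uniformly separated on each plaque.

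Finally, $N_f(\tau,b,v)$ has a limit as $\tau\to0$ for fixed $b$ and $v$. The Killing fields of the plaque form a finite-dimensional Lie algebra that spans each tangent space. By Lie's theorems they are analytic in suitable local coordinates. For $y$ in a closed coordinate ball, the pairs $(\tau,y)$ with $0<\tau\le\tau_0$ and $y$ a nondegenerate zero of $A_{\tau\cdot v}(b,\cdot)$ form a bounded semianalytic set, with finite fibres over $\tau$. For small $\tau$, such a set is a finite disjoint union of graphs of curves, each having a limit at $\tau=0$; see \cite{Val}. A partition of unity on the plaque gives the existence of $N_f(0^+,b,v)$.

By dominated convergence, \eqref{eq:plaque} tends to $\int fK_\cH\,d\nu$, where
\[
\int f\,d\nu=\int_\bB\int_{\fn''}N_f(0^+,b,v)\,p_b(v)\,dv\,dx_\cH .
\]
This defines a positive measure. We patch these local measures with a partition of unity.
\end{proof}

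By \eqref{eq:brackets}, the fields whose zeros define $\nu$ are built from horizontal derivatives of $T$ alone.

\section{Concentration and divergence}

Let $\bB$ and $\bF$ be compact connected Riemannian manifolds, and let $\cA$ be a one-form on $\bB$ with values in the Killing fields of $\bF$. On $\bB\times\bF$, declare $\cH=\{v+\cA(v)\}$ to be isometric to $T\bB$ and orthogonal to the fibres. The fibres then form a totally geodesic Riemannian foliation, and $-T$ is the curvature $F^\cA=d\cA+\frac12[\cA\wedge\cA]$.

If $\cA$ is analytic and $\cH$ is bracket-generating along one fibre, then it is so everywhere. Indeed, every point is joined to that fibre by a horizontal curve, and the dimension of the span of all brackets is constant along such curves \cite{Nag}.

\subsection{Concentration on the singular set}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
Take $\bB=\bF=S^2$ and $\cA=(x_1L_1+x_1^2L_2+x_1^3L_3)\,dx_2$, where the $x_i$ are ambient coordinates on $\bB$ and $(L_i)$ is a basis of $\mathfrak{so}(3)$. Near the north pole, $\cH$ is spanned by $\partial_1$ and $\partial_2+\cA(\partial_2)$. Their brackets give all the $L_i$, so $\cH$ is bracket-generating.

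At a regular point the ranks of the $\cH^j$ increase strictly until they reach $4$. They must therefore be $2,3,4$, and $\mathcal Q=7$. By Proposition \ref{prop:regular}, $e_0=0$. The limit measure of Theorem \ref{thm:local}(b) has total mass $\chi=4$ and is carried by the singular set. That set lies in a proper analytic subset.
\end{proof}

\subsection{A model foliation}

We turn to Theorem \ref{thm:sharp}(b). Multiplying the metric of $\bF$ by $\ve$ multiplies $J$ by $\ve$, so we may assume $\ve=1$.

Let $\bF=S^3\times S^1$. Let $\xi_1$ be the Hopf field, $\xi_2$ the unit field of $S^1$, and $L_1,L_2,L_3$ a basis of the algebra $\mathfrak{su}(2)$ of Killing fields commuting with $\xi_1$. Fix a point $y_0$ at which $\xi_1,\xi_2,L_1,L_2$ are independent. On $\R^6$, with $e^{ij}=db_i\wedge db_j$, put
\begin{gather*}
\cA=\xi_1\Big(b_5\,db_6+\frac{b_1^2+b_2^2}2\,db_3\Big)+\gamma(b_1)\,d\Big(b_2+\frac{b_3^2+b_4^2}2\Big),\\
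\gamma(s)=s\xi_2+s^3L_1+s^4L_2+s^5L_3 .
\end{gather*}
Then $F^\cA=\xi_1\omega_1+\gamma'(b_1)\omega_2$, where
\[
\omega_1=e^{56}+b_1e^{13}+b_2e^{23},\qquad \omega_2=e^{12}+b_3e^{13}+b_4e^{14}.
\]
The brackets of the horizontal fields $\partial_1$ and $\partial_2+\gamma(b_1)$ give $\xi_2,L_1,L_2,L_3$, so $\cH$ is bracket-generating. Pull $\cA$ back to $\bB=T^6$ by $b_i=\sin\theta_i$, and give $T^6$ a metric equal to $\sum db_i^2$ near $0$. The resulting foliation is bracket-generating everywhere.

Near $b=0$ we identify $\cH$ with $\R^6$, and two-forms on $\R^6$ with skew-symmetric matrices. Let $D=\nabla+J$. Set $x_1=b_5$ and $x_2=b_3+b_6$, and consider the closed $8$-form
\[
\Xi=\Eu(D)\wedge\Theta(\omega_1,\omega_2).
\]

\begin{lemma}\label{lem:nonzero}
At $(0,y_0)$ we have $dx_1\wedge dx_2\wedge\Xi\ne0$.
\end{lemma}

\begin{proof}
Let $J_i$ be the matrix of $\omega_i$, and let $\eta_1,\eta_2$ be the one-forms dual to $\xi_1$ and $\gamma'(b_1)$. Then $D=d-\eta_1J_1-\eta_2J_2$. At $b=0$ we have $J_1J_2=J_2J_1=0$, hence $DJ_i=dJ_i$. Also $\cA=0$ and $\gamma''=0$ there. So, modulo the forms $db_i\wedge db_j$,
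\[
R^D\equiv-\varsigma J_1+\eta_1\wedge dJ_1+\eta_2\wedge dJ_2,
\]
where $\varsigma$ is the differential of the contact form of $S^3$. We have $\varsigma\wedge\varsigma=0$, and $\varsigma\wedge\eta_1\wedge\eta_2$ is a volume form on $\bF$. The product $\omega_1\wedge\partial_i\omega_1\wedge\partial_j\omega_2$ is nonzero only for $(i,j)=(2,4)$. So the part of $\Eu(D)$ of vertical degree four is a nonzero multiple of
\[
\varsigma\wedge\eta_1\wedge\eta_2\wedge db_2\wedge db_4 .
\]

In \eqref{eq:Theta} with $m=2$, the curvature enters only through the traces
\[
\tr\big((1+(\lambda_1J_1+\lambda_2J_2)/l)^{-1}J_iR^DJ_j\big),\qquad i\ne j.
\]
They vanish because $J_1J_2=J_2J_1=0$. Hence at our point $\Theta(\omega_1,\omega_2)$ is the same as for the trivial connection. If $s_{ij}$ are the L\'evy areas of a bridge $\beta$ in $\R^6$, it equals
\[
\E\big[\delta_0(s_{56},s_{12})\,(s_{13}\,db_1+s_{23}\,db_2)\wedge(s_{13}\,db_3+s_{14}\,db_4)\big].
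\]
The reflections of $\beta^4$ and of $\beta^2$ show that only $\E[\delta_0(s_{56},s_{12})s_{13}^2]\,db_1\wedge db_3$ remains. This coefficient is positive, since the three areas have a continuous joint density and the density of $(s_{56},s_{12})$ at $0$ is positive. Finally, $db_1,\dots,db_4,dx_1,dx_2$ are independent.
\end{proof}

\subsection{Oscillating perturbations}

Identify $\mathbb C$ with the span of $L_1,L_2$, and let $\alpha$ be a complex one-form on $\bB$. Then
\[
F^{\cA+s\alpha}=F^\cA+s\big(d\alpha+[\cA\wedge\alpha]\big)+O(s^2).
\]
Near $(0,y_0)$, take its components in the frame $\xi_1,\gamma'(b_1),sL_1,sL_2$. As $s\to0$, they converge smoothly to $\omega_1$, $\omega_2$ and the real and imaginary parts of
\[
\omega(\alpha)=d\alpha+C\alpha .
\]
Here $C$ is a real-linear map of order zero, smooth in $(b,y)$ and vanishing at $b=0$. The perturbed connections on $\cH\cong\R^6$ converge smoothly to $D$.

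Call $\alpha$ \emph{admissible} for a test function $f$ if these four real two-forms are independent on the support of $f$. In that case the perturbed structure has step two there, for small $s>0$. By Proposition \ref{prop:step2}, its limit density satisfies
\begin{equation}\label{eq:If}
\lim_{s\to0}\int f\,e_0^{\cA+s\alpha}=I_f(\alpha):=\int f\,\Eu(D)\wedge\Theta\big(\omega_1,\omega_2,\omega(\alpha)\big).
\end{equation}

Let $\alpha_0=b_2(db_3+\mathrm i\,db_4)$. At $b=0$, the five forms $\omega_1$, $\omega_2$, $\mathrm{Re}\,\omega(\alpha_0)$, $\mathrm{Im}\,\omega(\alpha_0)$, $dx_1\wedge dx_2$ are $e^{56},e^{12},e^{23},e^{24},e^{56}-e^{35}$. Fix a neighborhood $U$ of $(0,y_0)$ on which they remain independent, the above frame is defined, and $dx_1\wedge dx_2\wedge\Xi\ne0$.

\begin{lemma}\label{lem:unbounded}
For every nonempty open set $U'\subset U$ there is $f\in C_c^\infty(U')$ such that $I_f$ is unbounded on the admissible forms.
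\end{lemma}

\begin{proof}
Choose $f\in C_c^\infty(U')$ and $c\in\R$ with $\int_{\{x_1=c\}}f\,dx_2\wedge\Xi\ne0$. On $U\times\mathbb C$ consider the closed $10$-form
\[
\Psi=\Eu(D)\wedge\Theta\big(\omega_1,\omega_2,\omega(\alpha_0)+z\,dx_1\wedge dx_2\big).
\]
The random map \eqref{eq:Thetadef} is here $(S^1,S^2,S'+zS'')$, where $S'$ is complex, $S''$ is real, and $S^1,S^2,S',S''$ do not depend on $z$. Since the five forms are independent,
\[
w(s',s'')=\E\big[\delta_0(S^1,S^2,S'-s',S''-s'')\,dS^1\wedge dS^2\big]
\]
is a Schwartz function on $\mathbb C\times\R$, locally uniformly on $U$. Its integral is $\Theta(\omega_1,\omega_2)$. The coefficient of the area form of $\mathbb C$ in $\Psi$ is $\Eu(D)\wedge\int w(-zs'',s'')\,(s'')^2\,ds''$. Therefore the fibre integral of $\Psi$ over a disc is
\begin{equation}\label{eq:disc}
\int_{|z|\le\rho}\Psi=\Eu(D)\wedge\int_{|s'|\le\rho|s''|}w .
\end{equation}
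This is bounded on the support of $f$, uniformly in $\rho$. It tends to $0$ as $\rho\to0$ and to $\Xi$ as $\rho\to\infty$.

Now let $\rho$ be a smooth positive function of $x_1$, and define $G:U\times S^1\to U\times\mathbb C$ by $G(x,\vartheta)=(x,\rho(x_1)e^{\mathrm i\vartheta})$. By Stokes' theorem,
\[
\mathcal I(\rho):=\int_{U\times S^1}f\,dx_2\wedge G^*\Psi=\pm\int_{\{|z|\le\rho(x_1)\}}df\wedge dx_2\wedge\Psi .
\]
Let $\rho$ tend to $\infty$ on $\{x_1<c\}$ and to $0$ on $\{x_1>c\}$. By \eqref{eq:disc}, and because $\Xi$ is closed, $\mathcal I(\rho)$ tends to
\[
\pm\int_{\{x_1<c\}}df\wedge dx_2\wedge\Xi=\pm\int_{\{x_1=c\}}f\,dx_2\wedge\Xi\ne0 .
\]
Fix $\rho$ with $\mathcal I(\rho)\ne0$.

For $j\ge1$ put $\alpha_j=\alpha_0+\frac{\mathrm i}j\rho(x_1)e^{\mathrm ijx_2}dx_1$. Then $\omega(\alpha_j)$ is obtained by setting $\vartheta=jx_2$ in
\[
\omega(\alpha_0)+\rho e^{\mathrm i\vartheta}dx_1\wedge dx_2+j^{-1}C(\mathrm i\rho e^{\mathrm i\vartheta}dx_1).
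\]
The last term tends to zero smoothly on $U\times S^1$. So $\alpha_j$ is admissible for large $j$, and the form integrated against $f$ in \eqref{eq:If} is the pull-back of $G^*\Psi+O(1/j)$ by $x\mapsto(x,jx_2)$. This pull-back replaces $d\vartheta$ by $j\,dx_2$. Averaging over the fast variable gives
\[
\lim_{j\to\infty}\frac{I_f(\alpha_j)}j=\pm\frac{\mathcal I(\rho)}{2\pi}\ne0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
Choose disjoint open balls $\bB_l\subset\bB$, $l\ge1$, with $\bB_l\times\{y_0\}\subset U$. By Lemma \ref{lem:unbounded}, there are functions $f_l$ with compact support in $U\cap(\bB_l\times\bF)$ and admissible forms $\alpha^{(l)}$ with $|I_{f_l}(\alpha^{(l)})|>l\|f_l\|_{C^l}$. After a cut-off away from the projection of the support of $f_l$, we may assume that $\alpha^{(l)}$ has compact support in $\bB_l$.

Let $\cA'=\cA+\sum_ls_l\alpha^{(l)}$. If the $s_l>0$ are small enough, the series converges in $C^\infty$, and $\cA'$ is bracket-generating, since this is an open condition on a compact manifold. By \eqref{eq:If} we can also arrange that $\cA'$ has step two on the support of each $f_l$, and that
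\[
\Big|\int f_l\,e_0^{\cA'}\Big|>l\,\|f_l\|_{C^l}\qquad\text{for all }l.
\]

Suppose that, for this foliation, $\int fe_t$ were bounded on $0<t\le1$ for every smooth $f$. The Banach-Steinhaus theorem would give $C$ and $l_0$ with $|\int fe_t|\le C\|f\|_{C^{l_0}}$ for all $f$ and all $t\le1$. Take $f=f_l$ and let $t\to0$. By Proposition \ref{prop:regular}, this contradicts the last display for large $l$.
\end{proof}

\appendix
\section{Appendix: the parametrix estimate}

We keep the notation of Section 3. Let $f\in C_c^\infty(U)$, and let $Q_t$ be given by \eqref{eq:Q}, with the support of $\zeta$ small in terms of that of $f$.

\begin{lemma}\label{lem:param}
Let $l\ge0$ be an integer and $N>r(2l+2)$. Then, for $0<t\le1$,
\[
\|f(P_t-Q_t)\|_{H^{-l}\to H^l}\le C\,t^{(N+1-r(2l+2))/2}.
\]
\end{lemma}

\begin{proof}
Give the coordinates on $\fn_j$ the weight $j$. Say that a smooth function of $u$ \emph{vanishes to order $j$} if its Taylor series at $0$ has no monomial of weight less than $j$.

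For $v\in\fn$ we have
\[
\partial_v\Phi_u^*=\Phi_u^*\cL_{W_v(u)},\qquad W_v(u)=\int_0^1(\Phi_{su})_*X_v\,ds .
\]
The Taylor series of $W_v$ in $u$ is $\frac{1-e^{-\ad X_u}}{\ad X_u}X_v$, while $Y_a(u)=\frac{\ad u}{1-e^{-\ad u}}\mathsf e_a$. The map $u\mapsto X_u$ respects brackets up to total degree $N$. Hence
\[
Y_a\Phi_u^*=\Phi_u^*\cL_{X_a+E_a(u)},
\]
where the vector field $E_a(u)$ vanishes to order $N$. Use $\partial_th_t=\sum Y_a^2h_t$, integrate by parts twice and apply Lemma \ref{lem:squares}. This gives
\begin{equation}\label{eq:error}
f(\partial_tQ_t-Q_t\Delta_D)=\int_\fn h_t(u)\,\Phi_u^*\cP(u)\,du,
\end{equation}
where $\cP(u)$ is a differential operator of order two. Its coefficients have compact support in $\fn\times U$ and vanish to order $N-1$.

Say that a family of operators has \emph{type $(j,p)$} if it is a finite sum of terms
\[
\int_\fn(\partial^Ih_t)(u)\,\Phi_u^*\cP(u)\,du,
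\]
where $\partial^I$ is a derivative of total weight $|I|$, and $\cP(u)$ has order at most $p$, is supported as above and vanishes to order $j+|I|$. We use three facts.

First, a family of type $(j,0)$ has norm $O(t^{j/2})$ on $L^2$, by the scaling of $h_t$.

Second, composing on either side with a differential operator of order $p'$ turns type $(j,p)$ into type $(j,p+p')$.

Third, a family of type $(j,p)$ with $p\ge1$ also has type $(j-r,p-1)$. Indeed, for small $u$ the fields $W_v(u)$ span the tangent spaces as $v$ runs through a homogeneous basis of $\fn_1\oplus\dots\oplus\fn_r$. So $\cP=\cP_0+\sum_v\cL_{W_v}\cP_v$, where $\cP_0$ and the $\cP_v$ have order at most $p-1$ and vanish to the same order as $\cP$. Replace $\Phi_u^*\cL_{W_v}$ by $\partial_v\Phi_u^*$ and integrate by parts. The derivative $\partial_v$ has weight at most $r$.

The family \eqref{eq:error} has type $(N-1,2)$. By these three facts, its norm from $H^{-l}$ to $H^l$ is $O(t^{(N-1-r(2l+2))/2})$. On smooth forms $Q_s$ tends to the identity as $s\to0$, so
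\[
f(Q_t-P_t)=\int_0^tf(\partial_sQ_s-Q_s\Delta_D)\,P_{t-s}\,ds .
\]
The lemma follows because $P_{t-s}$ is uniformly bounded on $H^{-l}$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Bau} F. Baudoin, Brownian Chen series and Atiyah-Singer theorem, \emph{J. Funct. Anal.} 254 (2008).
\bibitem{BG} F. Baudoin and E. Grong, Transverse Weitzenb\"ock formulas and de Rham cohomology of totally geodesic foliations, \emph{Ann. Global Anal. Geom.} 56 (2019).
\bibitem{BGV} F. Baudoin, E. Grong and G. Vega-Molino, A horizontal Chern-Gauss-Bonnet formula on totally geodesic foliations, arXiv:2106.15558.
\bibitem{BFM} P. Baum, W. Fulton and R. MacPherson, Riemann-Roch for singular varieties, \emph{Publ. Math. IH\'ES} 45 (1975).
\bibitem{CHT} Y. Colin de Verdi\`ere, L. Hillairet and E. Tr\'elat, Small-time asymptotics of hypoelliptic heat kernels near the diagonal, nilpotentization and related results, arXiv:2004.06461.
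\bibitem{ELL} K. D. Elworthy, Y. Le Jan and X.-M. Li, \emph{On the geometry of diffusion operators and stochastic flows}, Lecture Notes in Math. 1720, Springer, 1999.
\bibitem{FS} G. B. Folland and E. M. Stein, \emph{Hardy spaces on homogeneous groups}, Princeton University Press, 1982.
\bibitem{GT} E. Grong and A. Thalmaier, Stochastic completeness and gradient representations for sub-Riemannian manifolds, arXiv:1605.00785.
\bibitem{IT} Y. Inahama and S. Taniguchi, Heat trace asymptotics on equiregular sub-Riemannian manifolds, arXiv:1706.02450.
\bibitem{Kun} H. Kunita, \emph{Stochastic flows and stochastic differential equations}, Cambridge University Press, 1990.
\bibitem{Kus} S. Kusuoka, Degree theorem in certain Wiener Riemannian manifolds, in \emph{Stochastic analysis}, Lecture Notes in Math. 1322, Springer, 1988.
\bibitem{LP} T. L. Loi and P. Phien, Bounds of Hausdorff measures of tame sets, arXiv:1204.5744.
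\bibitem{MS} L. Mathis and M. Stecconi, Expectation of a random submanifold: the zonoid section, arXiv:2210.11214.
\bibitem{McKS} H. P. McKean and I. M. Singer, Curvature and the eigenvalues of the Laplacian, \emph{J. Differential Geom.} 1 (1967).
\bibitem{Nag} T. Nagano, Linear differential systems with singularities and an application to transitive Lie algebras, \emph{J. Math. Soc. Japan} 18 (1966).
\bibitem{NR} M. S. Narasimhan and S. Ramanan, Existence of universal connections, \emph{Amer. J. Math.} 83 (1961).
\bibitem{Nic} L. I. Nicolaescu, A stochastic Gauss-Bonnet-Chern formula, arXiv:1408.5746.
\bibitem{NS} L. I. Nicolaescu and N. Savale, The Gauss-Bonnet-Chern theorem: a probabilistic perspective, arXiv:1404.5206.
\bibitem{Pat} V. K. Patodi, Curvature and the eigenforms of the Laplace operator, \emph{J. Differential Geom.} 5 (1971).
\bibitem{RS} L. P. Rothschild and E. M. Stein, Hypoelliptic differential operators and nilpotent groups, \emph{Acta Math.} 137 (1976).
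\bibitem{Val} G. Valette, On subanalytic geometry, arXiv:2507.23622.
\bibitem{Yom} Y. Yomdin, Volume growth and entropy, \emph{Israel J. Math.} 57 (1987).
\end{thebibliography}

\end{document}
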